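# Chromatic Descent Has Long Differentials at Large Primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be Morava $E$-theory of height $h$ at an odd prime $p$. We show that the descent spectral sequences of finite extensions of the $K(h)$-local sphere need not collapse when $p>h+1$. If $r<p$ and $4rp\le (h-3)^2$, then some torsion-free open subgroup $K$ of the Morava stabilizer group has a nonzero differential of length $r(2p-2)+1$ in the spectral sequence for $\pi_*E^{hK}$. Thus Morava's quadratic collapse bound is optimal up to a factor of two, both in the prime and in the length of the differential. The proof constructs the differentials on Heisenberg manifolds over a quadratic number ring, and then approximates these manifolds by open subgroups.

**Contents.** 1. Introduction. 2. A setting for descent. 3. Heisenberg manifolds and differentials.

## 1. Introduction

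Let $\mathbb G$ be the extended Morava stabilizer group of height $h$ at the prime $p$. To each open subgroup $K\subseteq \mathbb G$, Devinatz and Hopkins [DH] attach a finite extension $E^{hK}$ of the $K(h)$-local sphere and a spectral sequence

$$E_2^{s,t}=H^s(K;E_t)\implies \pi_{t-s}E^{hK}. \tag{I}$$

Two constraints on it go back to Morava [Mor]. The central roots of unity force every differential to have length $r(2p-2)+1$ for some $r\geq1$. When $p>h+1$, the $E_2$-page vanishes above the line $s=h^2$. A differential at such a prime therefore requires

$$r(2p-2)<h^2. \tag{II}$$

In particular (I) collapses once $2p-2\ge h^2$.

This observation underlies the algebraicity theorems of chromatic homotopy theory. Franke's conjecture, proved by Pstrągowski [Pst] and Patchkoria–Pstrągowski [PP], and Barkan's symmetric monoidal refinement [Bar] all hold above bounds of the form $p>h^2/2+O(h)$. Their proofs show that the obstruction groups vanish. They leave open whether anything happens at the primes between $h+1$ and $h^2/2$, where there is room for differentials but no torsion in $\mathbb G$ to produce them.

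### 1.1 Main results

We show that differentials do occur there, and that (II) is the only restriction on their length up to a factor of two.

**Theorem A.** *Let $p$ be an odd prime and let $1\le r<p$ satisfy*
$$4rp\le (h-3)^2.$$
*Then there is a torsion-free open subgroup $K\subseteq\mathbb G$ for which (I) has a nonzero differential*
$$d_{r(2p-2)+1}\colon E^{\,r(p+1)+1,\;0}_{r(2p-2)+1}\longrightarrow E^{\,r(3p-1)+2,\;r(2p-2)}_{r(2p-2)+1}.$$
*Moreover, there is a generalized Moore spectrum $V$ of type $h$ such that this differential remains nonzero in the spectral sequence for $E^{hK}\otimes V$.*

When $p>h+1$, the condition $r<p$ follows from the displayed inequality. For example, at height $11$ and the prime $13$ the theorem gives a nonzero $d_{25}$.

**Corollary B.** *Let $P(h)$ be the largest prime at which (I) fails to collapse for some open subgroup. Then*
$$\left(\tfrac14-o(1)\right)h^2\le P(h)\le \left(\tfrac12+o(1)\right)h^2 .$$
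*If $p>h+1$ and $p=o(h^2)$, the longest differential that occurs in (I), as $K$ varies, has length at least $(\frac12-o(1))h^2$ and at most $h^2$.*

*Proof.* The upper bounds are (II). For the lower bounds apply Theorem A, first with $r=1$ and the prime number theorem, and then with $r=\lfloor (h-3)^2/4p\rfloor$. ∎

Franke's category is obtained by replacing each term of a cosimplicial resolution by its formal analog [Bar, §1.1]. The same replacement turns (I) into a spectral sequence without differentials. The next corollary says that this gives the wrong homotopy groups.

**Corollary C.** *If $p$ is odd and $4p\le(h-3)^2$, there are a torsion-free open subgroup $K$, a generalized Moore spectrum $V$ of type $h$, and an integer $i$ such that*
$$|\pi_i(E^{hK}\otimes V)|<\prod_s |H^s(K;E_{i+s}V)|<\infty .$$

*Proof.* The $E_2$-page is finite in each bidegree and vanishes for $s>h^2$. By Theorem A it supports a nonzero differential. ∎

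Theorem A does not treat the sphere itself, and it says nothing about primes between $h^2/4$ and $h^2/2$. Nor do we determine the minimal prime for monoidal algebraicity asked for in [Bar]. The main question left open is the following.

**Question.** Does (I) collapse for $K=\mathbb G$ at every prime $p>h+1$?

**Remark 1.1 (Historical overview).** The standard source of differentials in (I) is $p$-torsion in $\mathbb G$, which exists exactly when $p-1$ divides $h$. The basic case is the Hopkins–Miller computation at height $p-1$; see [Nav]. We know of no earlier example of a nonzero differential in (I) with $p>h+1$. Barthel–Schlank–Stapleton [BSS] proved algebraicity in the limit $p\to\infty$, and the explicit bounds cited above followed.

**Remark 1.2 (Relation to work on nilmanifolds).** Deninger–Singhof [DS] found the image of $J$ in the framed bordism classes of Heisenberg manifolds. Aslaksen–Lee–Packer [ALP] computed the $K$-theory of these manifolds from the Gysin sequence. We use Heisenberg groups over a quadratic ring in which $p$ is inert, so that Frobenius exchanges two halves of the manifold. Petrov [Pet] uses a quadratic extension in a similar spirit to find differentials in the conjugate spectral sequence. The rescaling in §3.2 is an integral form of an İnönü–Wigner contraction.

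## 2. A setting for descent

### 2.1 Overview and definitions

The proof has three parts. We first construct a differential on a closed nilmanifold $M$ of dimension $h^2-1$, together with a class that pairs with its target to give the top class. These data descend to a finite quotient of $\pi_1M$. We then show that this finite group is also a quotient of a small open subgroup of the norm-one part of $\mathbb G$. Finally, a transfer argument shows that the top class is never a boundary, so the differential is nonzero.

Throughout, $p$ is odd, $q=2p-2$, and $\mathbb S$ is the $p$-local sphere. The symbol $\doteq$ means equality up to a unit. We write $X^M$ for the spectrum of maps from $\Sigma^\infty_+M$ to $X$. Cohomology of profinite groups is continuous.

Let $F/\mathbb Q_p$ be unramified of degree $h$, with Frobenius $\sigma$, and let
$$D=F\langle\Pi\rangle/(\Pi^h=p,\ \Pi x=\sigma(x)\Pi).$$
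Then $\mathbb G=\mathcal O_D^\times\rtimes\mathrm{Gal}(F/\mathbb Q_p)$. A central element $z\in\mathbb Z_p^\times$ acts on $E_{2i}$ by $z^{\pm i}$, the sign depending on conventions. Put
$$Z=1+p\mathbb Z_p,\qquad \mathfrak g=\ker(\mathrm{Trd}\colon D\to\mathbb Q_p),\qquad n=\dim\mathfrak g=h^2-1 .$$
For $j\geq 1$ let $U_j=\exp\big(p^j(\mathfrak g\cap\mathcal O_D)\big)$. This is a uniform pro-$p$ group, and $U_j\times Z$ is open in $\mathbb G$.

We use the following theorems of Lazard and Serre [Laz, Ser, SW].

- The $\mathbb F_p$-cohomology of a uniform pro-$p$ group is the exterior algebra on $H^1$.
- A torsion-free $p$-adic analytic pro-$p$ group of dimension $d$ is a Poincaré group of dimension $d$.
- For such a group, corestriction from any open subgroup is an isomorphism on $H^d(-;\mathbb F_p)\cong\mathbb F_p$.

**Definition 2.1.** For $K\subseteq\mathbb G$ open and $Y$ a finite spectrum, put
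$$C^\bullet(K;Y)=L_{K(h)}\big(E^{\otimes \bullet+1}\otimes E^{hK}\big)\otimes Y,\qquad \mathcal F^t(K;Y)=\operatorname{Tot}\tau_{\ge t}C^\bullet(K;Y).$$
We omit $Y$ when $Y=\mathbb S$, and we write $\mathcal R=\mathcal F(\mathbb G)$.

By [DH], $\pi_tC^i(K;Y)$ is the module of continuous functions $\mathbb G^i\times\mathbb G/K\to E_tY$, and
$$\pi_{t-s}\operatorname{gr}^t\mathcal F(K;Y)=H^s(K;E_tY).$$
The spectral sequence of this filtration is the descent spectral sequence for $E^{hK}\otimes Y$ from $E_2$ onward [Lev, §6]. A class in $\operatorname{gr}^0$ survives to $E_{\ell+1}$ if it lifts to $\mathcal F^0/\mathcal F^\ell$. Its $d_{\ell+1}$ is then represented by the image of the lift under the connecting map
$$d\colon \mathcal F^0/\mathcal F^\ell\to\Sigma\operatorname{gr}^\ell .$$

The construction is lax symmetric monoidal in $Y$, which gives the usual pairings of spectral sequences. Since $E_*$ is torsion-free, $\mathcal F(K;\mathbb S/p)=\mathcal F(K)/p$. We write $\rho$ for reduction modulo $p$, $\delta$ for the connecting map of $X\to X\to X/p$, and $\beta=\rho\delta$. On $E_2$-pages, $\beta$ is a derivation and $\delta(x\cdot\rho y)=\delta(x)y$.

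### 2.2 Constant coefficients

For a space $M$ we abbreviate $\pi_{t-s}(\operatorname{gr}^t\mathcal R)^M$ to $H^s(M\times\mathbb G;E_t)$. These groups form a ring which receives maps from $H^*(M;\mathbb Z_{(p)})$ and from $H^*(\mathbb G;E_*)$. The same holds modulo $p$.

**Observation 2.2.** The group $H^*(\mathbb G;E_t)$ vanishes unless $q$ divides $t$. Hence $\mathcal R^t\simeq\mathcal R^{rq}$ for $(r-1)q<t\le rq$. In particular the filtered ring map $\tau_{\ge\star}\mathbb S\to\mathcal R^\star$ sends $\tau_{\ge1}\mathbb S=\tau_{\geq q-1}\mathbb S$ to $\mathcal R^q$.

**Lemma 2.3.** *The composite $\tau_{\ge q-1}\mathbb S\to\mathcal R^q\to\operatorname{gr}^q\mathcal R$ factors through $\Sigma^{q-1}H\mathbb F_p$. The resulting map $H^{s}(M;\mathbb F_p)\to H^{s+1}(M\times\mathbb G;E_q)$ is a unit multiple of $\lambda\mapsto\delta(v_1\lambda)$.*

*Proof.* The target is $q$-truncated. The spectra $\tau_{\ge q-1}\mathbb S$ and $\Sigma^{q-1}\mathbb S/p$ both have $q$-truncation $\Sigma^{q-1}H\mathbb F_p$. This gives the factorization, and it shows that
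$$[\Sigma^{q-1}H\mathbb F_p,\operatorname{gr}^q\mathcal R]=\pi_q(\operatorname{gr}^q\mathcal R/p)=H^0(\mathbb G;E_q/p).$$
An element $v$ of the right side corresponds to $\lambda\mapsto\pm\delta(v\lambda)$. For our map, $v$ is the Hurewicz image of the Adams generator of $\pi_q(\mathbb S/p)$. That image is a unit multiple of $v_1$. ∎

**Lemma 2.4.** *Let $K$ be an open subgroup of $\mathbb G$.*

1. *A continuous surjection of $K$ onto a finite group $Q$ induces a filtered ring map $\mathcal R^{BQ}\to\mathcal F(K)$. On associated graded objects it is inflation on the cohomology of $Q$ and restriction on the cohomology of $\mathbb G$.*
2. *If $K\subseteq K_1\subseteq\mathbb G$, there is a filtered map $\mathcal F(K;Y)\to\mathcal F(K_1;Y)$ inducing corestriction.*

*Proof.* Let $K'\trianglelefteq K$ be open with quotient $Q$. The $Q$-module $\pi_tC^i(K';Y)$ is coinduced, with fixed points $\pi_tC^i(K;Y)$. Therefore $\mathcal F(K;Y)\simeq\mathcal F(K';Y)^{hQ}$.

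For (1), take homotopy fixed points of the map $\mathcal R\to\mathcal F(K')$, which is equivariant for the trivial action on its source. For (2), choose $K'$ normal in $K_1$ and use the transfer for $K/K'\subseteq K_1/K'$. ∎

**Lemma 2.5.** *Let $\Gamma$ be a finitely generated torsion-free nilpotent group, and let $\{\Gamma_k\}$ be a cofinal tower of finite $p$-group quotients. If $X$ is bounded above and its homotopy groups are killed by $p$, then*
$$\operatorname{colim}_k\pi_*X^{B\Gamma_k}\cong\pi_*X^{B\Gamma}.$$

*Proof.* For $X=H\mathbb F_p$ this says that $\Gamma$ has the same mod $p$ cohomology as its pro-$p$ completion. That is standard, and follows from the case $\Gamma=\mathbb Z$ by induction along a central series.

All the spaces involved have finite type, so the statement holds for $HA$ with $A$ any $\mathbb F_p$-vector space. In a fixed degree only finitely many Postnikov layers of $X$ contribute, and the five lemma finishes the proof. ∎

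The lemma applies to $(\mathcal R^0/\mathcal R^\ell)/p$ and to $\operatorname{gr}^t\mathcal R/p$.

### 2.3 The top class

Fix $r\geq1$ and assume $h\geq2$. By the periodicity theorem there is a generalized Moore spectrum $V$ with
$$E_*V=E_*/J,\qquad J=(p^{i_0},v_1^{i_1},\dots,v_{h-1}^{i_{h-1}}),\qquad i_1>r;$$
see [HS, §4]. Put $W=V\otimes\mathbb S/p$. In even degrees $E_*W$ is $E_*/(p,J)$, and in odd degrees it is the $p$-torsion of $E_*/J$. So $Z$ acts trivially on $E_*W$, and $v_1^r\neq0$ in $E_{rq}W$.

**Proposition 2.6.** *There is a $j$ with the following property. Let $H\subseteq U_j$ be open, let $K=H\times Z$, and let $u_K$ generate $H^{h^2}(K;\mathbb F_p)$. Then $v_1^ru_K$ is nonzero on every page of the spectral sequence for $E^{hK}\otimes W$.*

*Proof.* We first show that the spectral sequence for $K_j=U_j\times Z$ with coefficients in $W$ collapses when $j$ is large. For large $j$ the group $K_j$ acts trivially on $E_*W$, so
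$$E_2=\Lambda^*H^1(K_j;\mathbb F_p)\otimes E_*W .$$

Restriction from $K_j$ to $K_{j+1}$ is the identity on the $0$-line. It vanishes on the $s$-line for $s\ge2$, since it kills $H^1(U_j;\mathbb F_p)$. Thus if the $0$-line survives to $E_\ell$ for $K_j$, it survives to $E_{\ell+1}$ for $K_{j+1}$. Since $E_2^{s,*}=0$ for $s>h^2$, the $0$-line consists of permanent cycles once $j$ is large.

The generator of $H^1(B\mathbb Z;\mathbb F_p)$ lifts to stable cohomotopy. By Lemma 2.5, for large $j$ the generator of $H^1(\mathbb Z/p^j;\mathbb F_p)$ lifts to cohomology with coefficients in $(\mathcal R^0/\mathcal R^{h^2})/p$. Every homomorphism $K_j\to\mathbb F_p$ lifts to $\mathbb Z/p^j$, because $U_j/U_{2j}\cong(\mathbb Z/p^j)^n$. By Lemma 2.4(1), all of $H^1(K_j;\mathbb F_p)$ consists of permanent cycles for $E^{hK_j}/p$.

As $p$ is odd, there is a unital pairing $\mathbb S/p\otimes W\to W$. Applying it repeatedly shows that every class in $E_2$ is a permanent cycle. This proves the collapse.

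Now corestriction sends $v_1^ru_K$ to a unit multiple of $v_1^ru_{K_j}$, which is nonzero on every page. By Lemma 2.4(2), $v_1^ru_K$ is not a boundary. It lies on the top line, so it supports no differential. ∎

## 3. Heisenberg manifolds and differentials

From now on $1\le r<p$ and $m=rp-1$.

### 3.1 A differential on a nilmanifold

Choose a monic quadratic $g(t)=t^2+g_1t+g_0\in\mathbb Z[t]$ that is irreducible modulo $p$. Let $\mathcal O=\mathbb Z[\vartheta]$ with $g(\vartheta)=0$, and denote conjugation by a bar. Then $\mathcal O/p=\mathbb F_{p^2}$, the element $\vartheta-\bar\vartheta$ is a unit at $p$, and $\bar\vartheta^p\equiv\vartheta \pmod p$.

**Definition 3.1.** Let $N$ be the nilmanifold of the Heisenberg group $\mathcal O^m\times\mathcal O^m\times\mathcal O$. This group is the central extension of $\mathcal O^{2m}$ by $\mathcal O$ with cocycle $((x,y),(x',y'))\mapsto\sum_j x_jy_j'$.

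Thus $\pi\colon N\to T$ is a principal $2$-torus bundle over the torus $T=B\mathcal O^{2m}$, and $\dim N=4m+2$. We write $(T,N)$ for the mapping cylinder pair and $\partial\colon H^s(N)\to H^{s+1}(T,N)$ for its coboundary.

Until the last paragraph of the proof of Proposition 3.3, we tensor all homotopy and cohomology groups with $\mathcal O_{(p)}$. All operations, including $\beta$ and $P^1$, are extended *linearly*.

The coordinates of $\mathcal O^{2m}$ and their conjugates give a basis $a_j,b_j,\bar a_j,\bar b_j$ of $H^1(T)$, for $1\le j\le m$. Put
$$\omega=\sum_j a_jb_j,\qquad\bar\omega=\sum_j\bar a_j\bar b_j .$$
The integral group $H^2(T,N;\mathbb Z)$ is the first cohomology of the fiber. It has a basis $z_1,z_2$ such that
$$z=z_1+\vartheta z_2,\qquad \bar z=z_1+\bar\vartheta z_2$$
map to $\omega$ and $\bar\omega$ in $H^2(T)$. Everything rests on the following identity modulo $p$:

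$$P^1z=z_1^p+\vartheta z_2^p=\bar z^{\,p}=\bar z\,\bar\omega^{p-1}. \tag{III}$$

**Lemma 3.2.** *Let $w,y\in H^*(N;\mathcal O/p)$ satisfy $\partial w=\bar zf$ and $\partial y=zf'$, where $f,f'\in H^*(T;\mathcal O/p)$. If $ff'$ is a nonzero class of top degree, then so is $wy$.*

*Proof.* The Serre spectral sequence of $N\to T$ has rows $0,1,2$. That of the pair $(T,N)$ has two rows. The map $\partial$ identifies them on $E_2$ with rows $1$ and $2$, and it is injective on these two rows of $E_\infty$.

Let $e,\bar e$ be the degree one classes on the fiber that correspond to $z,\bar z$. It follows that $w$ and $y$ are detected in row $1$ by $\pm\bar ef$ and $\pm ef'$. Their product is detected by $\pm e\bar e\,ff'$, which generates the top degree. ∎

**Proposition 3.3.** *There are classes $\tilde x,\tilde y\in\pi_*(\mathcal R^0/\mathcal R^{rq})^N$, both of cohomological degree $m+r$, and classes $w,y\in H^*(N;\mathbb F_p)$ such that:*

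1. *$d\tilde x=\delta(v_1^rw)$;*
2. *the image of $\tilde y$ in $H^*(N\times\mathbb G;E_0/p)$ is $y$;*
3. *$wy$ generates $H^{4m+2}(N;\mathbb F_p)$.*

*Proof.* **Step 1: the classes $\tilde x$ and $\tilde y$.** For $t\ge0$ put
$$\mathcal P^t=\mathbb S^T\times_{\mathbb S^N}(\tau_{\ge t}\mathbb S)^N=\operatorname{fib}\big(\mathbb S^T\to(\tau_{<t}\mathbb S)^N\big).$$
This is a filtered commutative ring with $\mathcal P^0=\mathbb S^T$ and
$$\mathcal P^{q-1}=\mathcal P^1=\mathbb S^T\times_{H\mathbb Z_{(p)}^T}H\mathbb Z_{(p)}^{(T,N)} .$$

Lift $a_j,b_j$ to stable cohomotopy classes $\tilde a_j,\tilde b_j$ of $T$, and put $\tilde\omega=\sum_j\tilde a_j\tilde b_j$. Both $\tilde\omega$ and $z$ map to $\omega$. Hence there is a class $\Omega\in\pi_{-2}\mathcal P^{q-1}$ with images $\tilde\omega$ and $z$.

Let $\tilde a=\tilde a_r\cdots\tilde a_m$ and $\tilde b=\tilde b_r\cdots\tilde b_m$, with Hurewicz images $a$ and $b$. Classes of odd degree square to zero. So after multiplication by $\tilde a$ or $\tilde b$, only $r-1$ summands of $\tilde\omega$ remain, and
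$$\tilde\omega^r\tilde a=\tilde\omega^r\tilde b=0 .$$
The classes $\Omega^r\tilde a$ and $\Omega^r\tilde b$ in $\pi_*\mathcal P^{r(q-1)}$ are therefore the boundaries of classes
$$\tilde x,\tilde y\in\pi_*(\tau_{<r(q-1)}\mathbb S)^N .$$
Both have cohomological degree $2r+(m-r+1)-1=m+r$. Since $r<q$, Observation 2.2 lets us map them to $(\mathcal R^0/\mathcal R^{rq})^N$.

Let $y\in H^*(N;\mathcal O/p)$ be the reduction of $\tilde y$, so that (2) holds. The image of $\Omega^r\tilde b$ in $\pi_*\mathcal P^1$ is $\Omega\,\tilde\omega^{r-1}\tilde b$. Hence
$$\partial y\doteq z\,\omega^{r-1}b. \tag{IV}$$

**Step 2: the class $\lambda$.** Let $\lambda\in H^{2p-1}(N;\mathcal O/p)$ be the image of $\Omega$ under
$$\mathcal P^{q-1}\to(\tau_{\ge q-1}\mathbb S)^N\to(\Sigma^{q-1}H\mathbb F_p)^N .$$
The first $k$-invariant of $\mathbb S$ is a unit multiple of $P^1$. Apply the fiber sequence $\Sigma^{q-1}H\mathbb F_p\to\tau_{\le q-1}\mathbb S\to H\mathbb Z_{(p)}$ to the pair $(T,N)$. The resulting $3\times3$ diagram shows that the two composites
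$$\mathcal P^{q-1}\to H\mathbb Z_{(p)}^{(T,N)}\xrightarrow{P^1}(\Sigma^qH\mathbb F_p)^{(T,N)},\qquad \mathcal P^{q-1}\to(\Sigma^{q-1}H\mathbb F_p)^N\xrightarrow{\ \partial\ }(\Sigma^qH\mathbb F_p)^{(T,N)}$$
agree up to a unit. By (III), $\partial\lambda\doteq\bar z^{\,p}$.

Let $\gamma=\bar\omega^p/p!$. This is an integral class on $T$, because $\bar\omega$ is a sum of commuting elements of square zero. We claim that
$$\beta\lambda\doteq\pi^*\gamma .$$
Choose an integral cocycle $c$ representing $\gamma$. The integral class $\bar z^{\,p}$ maps to $p!\,\gamma$, so it is represented by a pair $(p!\,c,c')$, where $c'$ is a cochain on $N$ with coboundary $p!\,\pi^*c$. Modulo $p$, the cochain $c'$ is a cocycle satisfying
$$\partial[c']=\pm\bar z^{\,p},\qquad \beta[c']=(p-1)!\,\pi^*\gamma .$$
A unit multiple of $\lambda$ differs from $[c']$ by a class pulled back from $T$, and $\beta$ vanishes on $T$. This proves the claim.

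**Step 3: the differential.** By Lemma 2.3, the image of $\Omega$ in $H^*(N\times\mathbb G;E_q)$ is a unit multiple of $\delta(v_1\lambda)$. By construction, $d\tilde x$ is, up to sign, the image of $\Omega^r\tilde a$ in $H^*(N\times\mathbb G;E_{rq})$. Using $\lambda^2=0$, we obtain
$$d\tilde x\doteq\delta(v_1\lambda)^r a=\delta\Big(v_1\lambda\,\big(\beta(v_1)\lambda+v_1\beta\lambda\big)^{r-1}a\Big)=\delta\big(v_1^r\,\lambda(\beta\lambda)^{r-1}a\big).$$
Thus (1) holds for a unit multiple $w$ of $\lambda(\beta\lambda)^{r-1}a$.

**Step 4: the pairing.** By Step 2,
$$\partial w\doteq\bar z\,\bar\omega^{p-1}\gamma^{r-1}a .$$
Since $m=rp-1$,
$$\bar\omega^{p-1}\gamma^{r-1}=\frac{(rp-1)!}{(p!)^{r-1}}\;\bar a_1\bar b_1\cdots\bar a_m\bar b_m .$$
The coefficient is a unit, because $(rp-1)!$ has $p$-adic valuation $r-1$. Also
$$\omega^{r-1}ab=\pm(r-1)!\;a_1b_1\cdots a_mb_m .$$
By (IV) and Lemma 3.2, $wy$ is a nonzero class of top degree.

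It remains to remove the coefficients $\mathcal O$. Write $\tilde x,w,\tilde y,y$ in the basis $1,\vartheta$. Conditions (1) and (2) are linear, so they hold for each component. Some component of $w$ has nonzero product with some component of $y$, and we keep these components. ∎

We add two factors to $N$. The first will let us pass from mod $p$ classes to integral ones, and the second adjusts the dimension.

Let $N'$ be the circle bundle over the $2$-torus with Euler number $p$. It has a class $s\in H^1(N';\mathbb F_p)$ with $s\,\beta s\ne0$. Since $\dim N'=3$ and $\pi_i(\mathbb S/p)=0$ for $0<i<3$, this class lifts to $\tilde s\in\pi_{-1}(\mathbb S/p)^{N'}$.

**Definition 3.4.** Assume $4m+5\le n$. Let
$$M=N\times N'\times(S^1)^{n-4m-5}.$$
Let $\mathfrak n$ be the corresponding Lie algebra over $\mathbb Z_p$. It is the direct sum of:

- the $p$-completion of $\mathcal O^m\oplus\mathcal O^m\oplus\mathcal O$, in which the bracket of $x$ in the first summand with $y$ in the second is $\sum x_jy_j$;
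- $\mathbb Z_p\{e',f',c\}$, with $[e',f']=pc$;
- an abelian summand.

Let $\Gamma_k$ be $\mathfrak n/p^k$ with the group law $x+y+\frac12[x,y]$.

The pro-$p$ completion of $\pi_1M$ is $\lim_k\Gamma_k$. The subgroup $p\mathfrak n/p^2\mathfrak n\subseteq\Gamma_2$ is elementary abelian of rank $n$. Let
$$u\in H^n(\Gamma_2;\mathbb F_p)$$
be the corestriction of the product of a basis of the first cohomology of this subgroup. The preimage of the subgroup in $\lim_k\Gamma_k$ is uniform. So by §2.1, $u$ pulls back to a generator of $H^n(M;\mathbb F_p)$.

**Corollary 3.5.** *For all sufficiently large $k$ there are classes*
$$\hat x,\hat y\in\pi_*\big((\mathcal R^0/\mathcal R^{rq})/p\big)^{B\Gamma_k},\qquad w,s,y'\in H^*(\Gamma_k;\mathbb F_p),$$
*such that $\hat x$ has cohomological degree $m+r+1$, the class $\hat y$ reduces to $y'$, and*
$$d\hat x\doteq\beta(v_1^rw)\,s,\qquad w\,(\beta s)\,y'\doteq u .$$

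*Proof.* Let $\tilde\nu$ be a stable cohomotopy class lifting the top class of the torus factor. On $M$, the classes $\hat x=\tilde x\tilde s$ and $\hat y=\tilde y\tilde s\tilde\nu$ have the stated properties, by Proposition 3.3. Only finitely many classes and equations are involved. By Lemma 2.5 they descend to $\Gamma_k$ for all large $k$. ∎

### 3.2 Contractions of the stabilizer group

We now assume $4rp\le(h-3)^2$, so $h\ge7$. Put $l=\lfloor(h-1)/2\rfloor$. Then
$$l(l-1)\ge\frac{(h-2)(h-4)}4=\frac{(h-3)^2-1}4>m,$$
and also $4m+5\le n$.

**Proposition 3.6.** *For all $j,k\geq1$ there is a Lie lattice $L\subseteq p^j(\mathfrak g\cap\mathcal O_D)$ of full rank in $\mathfrak g$ such that $L/p^kL\cong\mathfrak n/p^k\mathfrak n$ as Lie rings.*

*Proof.* **Step 1: three linear forms.** Let $\alpha\in F$ generate a normal basis, and define
$$\phi_i(x)=\mathrm{Trd}(\alpha^ix),\qquad i=1,2,3 .$$
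The elements $1,\alpha,\alpha^2,\alpha^3$ are linearly independent, so these forms are independent on $\mathfrak g$. They vanish on $F\Pi^a$ whenever $h\nmid a$.

Consider the independent subspaces $F\Pi^{\pm a}\subseteq\mathfrak g$ for $1\le a\le l$. The forms $\phi_i$ kill every bracket among these subspaces except those between $F\Pi^a$ and $F\Pi^{-a}$. For those,
$$\phi_i[x\Pi^a,\Pi^{-a}y]=\mathrm{Tr}_{F/\mathbb Q_p}\big((\alpha^i-\sigma^a\alpha^i)\,xy\big). \tag{V}$$

**Step 2: the Heisenberg algebra.** Fix $2\le a\le l$. Put
$$\xi=\alpha+\sigma^a\alpha,\qquad \langle x,y\rangle=\mathrm{Tr}\big((\alpha-\sigma^a\alpha)xy\big).$$
This pairing is perfect. By (V), the values of $\phi_1$ and $\phi_2$ on the bracket are $\langle x,y\rangle$ and $\langle\xi x,y\rangle$.

The element $\xi$ generates $F$. Indeed, $\sigma^b\xi=\xi$ forces $\{b,a+b\}=\{0,a\}$ modulo $h$, and $2a\not\equiv0$. Since $2l<h$, the elements
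$$e_{i,0}=\big(g(\xi)/p^k\big)^i\quad(0\le i\le l),\qquad e_{i,1}=\xi\,e_{i,0}\quad(0\le i<l)$$
are linearly independent. Choose $f_{i,\epsilon}\in F$ dual to them for $\langle\,,\rangle$. For $i<l$,
$$\xi e_{i,0}=e_{i,1},\qquad \xi e_{i,1}=-g_0e_{i,0}-g_1e_{i,1}+p^ke_{i+1,0}.$$

Modulo $p^k$, then, the $e_{i,\epsilon}$ with $i<l$ span a copy of $\mathcal O^l$ on which $\xi$ acts as $\vartheta$. The corresponding $f_{i,\epsilon}$ span its $\mathbb Z$-linear dual. The pair $(\phi_1,\phi_2)$ sends the bracket of $e$ and $f$ to the functional $c\mapsto f(ce)$ on $\mathcal O$, evaluated at $1$ and $\vartheta$. The $\mathcal O$-module $\mathrm{Hom}(\mathcal O,\mathbb Z)$ is free of rank one. So modulo $p^k$ this is the bracket of the Heisenberg algebra $\mathcal O^l\oplus\mathcal O^l\oplus\mathcal O$.

As $a$ varies we obtain $l(l-1)>m$ pairs $(a,i)$. Choose $m$ of them. Let $A_1$ be the $\mathbb Z_p$-span of the corresponding $4m$ vectors $e_{i,\epsilon}\Pi^a$ and $\Pi^{-a}f_{i,\epsilon}$. Rescale $\phi_3$ so that $\phi_3[A_1,A_1]\subseteq p^k\mathbb Z_p$.

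**Step 3: the second factor.** The kernel of $1-\sigma$ on $F$ is $\mathbb Q_p$. Hence the elements $\alpha^i-\sigma\alpha^i$, for $i=1,2,3$, are linearly independent. By (V) there is $f'\in F\Pi^{-1}$ such that, with $e'=\Pi$,
$$(\phi_1,\phi_2,\phi_3)[e',f']=(0,0,p).$$
Put $A_0=A_1\oplus\mathbb Z_p\{e',f'\}$. The surjection $\phi=(\phi_1,\phi_2,\phi_3)\colon\mathfrak g\to\mathbb Q_p^3$ vanishes on $A_0$. Modulo $p^k$, the bracket $\phi[-,-]$ makes $A_0\oplus\mathbb Z_p^3$ into the sum of the first two summands of $\mathfrak n$.

**Step 4: contraction.** Choose a lattice $C_0$ such that $A_0\oplus C_0$ has full rank in $\ker\phi$. Choose a lattice $B_0$ that $\phi$ maps isomorphically onto $\mathbb Z_p^3$. For $\nu\gg0$ put
$$L=p^{2\nu}A_0\oplus p^{3\nu}C_0\oplus p^{4\nu}B_0 .$$
This rescaling preserves the structure constants of the component $A_0\times A_0\to B_0$ of the bracket. It multiplies every other structure constant by a positive power of $p^\nu$. For large $\nu$, the lattice $L$ has all the required properties. ∎

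**Corollary 3.7.** *For all $j\geq1$ and $k\geq2$ there are an open subgroup $H\subseteq U_j$ and a continuous surjection $H\to\Gamma_k$ along which $u$ pulls back to a generator of $H^n(H;\mathbb F_p)$.*

*Proof.* Take $L$ from Proposition 3.6, with $k+1$ in place of $k$. Then $[L,[L,L]]\subseteq p^{k+1}L$. Hence brackets of length $i$ lie in $p^{(k+1)\lfloor(i-1)/2\rfloor}L$.

The terms of degree $i$ in the Campbell–Hausdorff series have denominators of valuation at most $\lfloor(i-1)/(p-1)\rfloor\le\lfloor(i-1)/2\rfloor$ [Laz]. So the series converges in $L$, and it agrees with $x+y+\frac12[x,y]$ modulo $p^kL$. Thus $H=\exp L$ is an open subgroup of $U_j$, and it surjects onto $\Gamma_k$.

The preimage in $H$ of $p\mathfrak n/p^2\mathfrak n\subseteq\Gamma_2$ is the uniform group $\exp(pL)$. The pullback of $u$ is therefore the corestriction of the top class of $\exp(pL)$, which is nonzero by §2.1. ∎

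### 3.3 The differentials

*Proof of Theorem A.* Choose $V$ as in §2.3, $j$ as in Proposition 2.6, and $k$ as in Corollary 3.5. Then choose $H\subseteq U_j$ as in Corollary 3.7. The group $K=H\times Z$ is torsion-free and open in $\mathbb G$.

Use Lemma 2.4(1) to pull the classes of Corollary 3.5 back along $K\to H\to\Gamma_k$. The class
$$\delta\hat x\in\pi_*\big(\mathcal F^0(K)/\mathcal F^{rq}(K)\big)$$
defines an element of $H^{m+r+2}(K;E_0)$ that survives to $E_{rq+1}$. Note that $m+r+2=r(p+1)+1$. The differential of this element is represented by
$$c\doteq\delta\big(\beta(v_1^rw)\,s\big)\in H^*(K;E_{rq}).$$
It suffices to prove that the image of $c$ is nonzero on the $E_{rq+1}$-page for $E^{hK}\otimes V$.

The lift $\hat y$ shows that $y'$ survives to $E_{rq+1}$ in the spectral sequence for $E^{hK}/p$. We compute its product with $c$ in $H^*(K;E_*/(p,J))$. Since $\beta$ is a derivation of square zero,
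$$\rho(c)\,y'\doteq\big(\beta(v_1^r)\,w+v_1^r\,\beta w\big)(\beta s)\,y' .$$
The class $(\beta w)(\beta s)y'$ is pulled back from $H^{n+1}(H;\mathbb F_p)=0$. Therefore
$$\rho(c)\,y'\doteq\beta(v_1^r)\,u .$$

The class $u$ has top degree on $H$, so it annihilates every class of positive degree on $H$. By the Künneth formula, only the restriction of $\beta(v_1^r)$ to $Z$ contributes. The generator $1+p$ of $Z$ acts on $E_{rq}$ by
$$(1+p)^{\pm r(p-1)}\equiv1\mp rp\pmod{p^2}.$$
So this restriction is $\pm r\,v_1^r\zeta$, where $\zeta$ generates $H^1(Z;\mathbb F_p)$. Since $p\nmid r$ and $\zeta u$ generates $H^{h^2}(K;\mathbb F_p)$, we conclude that
$$\rho(c)\,y'\doteq v_1^r\,u_K .$$

Suppose the image of $c$ vanished on the $E_{rq+1}$-page for $E^{hK}\otimes V$. Then its product with $y'$ would vanish on the $E_{rq+1}$-page for $E^{hK}\otimes V\otimes\mathbb S/p=E^{hK}\otimes W$. This contradicts Proposition 2.6. Hence $d_{rq+1}$ is nonzero for $E^{hK}\otimes V$, and so also for $E^{hK}$. ∎

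**Remark 3.8.** The factor of two between Theorem A and (II) comes from the two halves of $N$. The differential has length about $2m$ and uses up the classes $\bar a_j,\bar b_j$. Its source is built from the conjugate classes $a_j,b_j$, which occupy another $2m$ dimensions. We do not know whether this loss can be avoided.

## References

[ALP] H. Aslaksen, S. T. Lee, J. Packer, *K-theory for the integer Heisenberg groups*, K-Theory 16 (1999).

[Bar] S. Barkan, *Chromatic homotopy is monoidally algebraic at large primes*, arXiv:2304.14457.

[BSS] T. Barthel, T. Schlank, N. Stapleton, *Chromatic homotopy theory is asymptotically algebraic*, Invent. Math. 220 (2020).

[DH] E. Devinatz, M. Hopkins, *Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups*, Topology 43 (2004).

[DS] C. Deninger, W. Singhof, *The e-invariant and the spectrum of the Laplacian for compact nilmanifolds covered by Heisenberg groups*, Invent. Math. 78 (1984).

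[HS] M. Hovey, N. Strickland, *Morava K-theories and localisation*, Mem. Amer. Math. Soc. 139 (1999).

[Laz] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).

[Lev] M. Levine, *The Adams–Novikov spectral sequence and Voevodsky's slice tower*, Geom. Topol. 19 (2015).

[Mor] J. Morava, *Noetherian localisations of categories of cobordism comodules*, Ann. of Math. 121 (1985).

[Nav] L. Nave, *The Smith–Toda complex V((p+1)/2) does not exist*, Ann. of Math. 171 (2010).

[Pet] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, arXiv:2302.11389.

[PP] I. Patchkoria, P. Pstrągowski, *Adams spectral sequences and Franke's algebraicity conjecture*, arXiv:2110.03669.

[Pst] P. Pstrągowski, *Chromatic homotopy is algebraic when p > n²+n+1*, arXiv:1810.12250.

[Ser] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[SW] P. Symonds, T. Weigel, *Cohomology of p-adic analytic groups*, in *New Horizons in pro-p Groups*, Birkhäuser, 2000.
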